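\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\crit}{{\rm crit}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\Ult}{{\rm Ult}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\pf}{\medskip\noindent{\sc Proof}}
\newcommand{\done}[1]{\hfill $\square$ (#1)\medskip}

\begin{document}

\begin{center}
{\Large \bf Homogeneously Souslin sets\\ beyond one strong cardinal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We show that all homogeneously Souslin sets are coanalytic if $V=K$ and no level of $K$ has a top extender which overlaps both $\lambda$ and $\lambda^{++}$ for some $\lambda$ with $o(\lambda)=\lambda^{++}$. In contrast, if $\kappa<\lambda$ is $(\lambda+2)$-strong and $\lambda$ has maximal Mitchell order, then all analytic sets are homogeneously Souslin. We also show that if $\delta$ is Woodin then every $\delta^+$-universally Baire set is homogeneously Souslin. This identifies the homogeneously Souslin sets of ${\sf M}_n$ and proves a conjecture of Schlutzenberg.
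\end{abstract}

\section{Homogeneously Souslin sets.}

This paper is concerned with the question of how large an inner model has to be in order to contain a homogeneously Souslin set which is not coanalytic.

\begin{defn} (Cf.~\cite{PD}, \cite{DM}.)
A set $A\subset{}^\omega\omega$ is {\em $\kappa$-homogeneously Souslin} if there are a set $X$ and $\kappa$-complete ultrafilters $\mu_s$ on ${}^{|s|}X$, for $s\in{}^{<\omega}\omega$, such that $\mu_t$ projects to $\mu_s$ whenever $s\subset t$, and $A$ is the set of $x$ for which the tower $(\mu_{x\res n}\colon n<\omega)$ is countably complete. The latter means that for any $Y_n\in\mu_{x\res n}$ there is a {\em thread}, i.e., an $f$ with $f\res n\in Y_n$ for all $n$. We omit $\kappa$ if $\kappa=\omega_1$.

$A$ is {\em $\delta^+$-universally Baire} if $A=p[T]$, where $T$ and some tree $S$ project to complements in $V^{\Col(\omega,\delta)}$.
\end{defn}

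For a system $(\mu_s)$ as above there is always a tree $T$ with $A=p[T]$ and $T_s\in\mu_s$ for all $s$. We write ${\sf M}_n$ for the minimal iterable inner model with $n$ Woodin cardinals. Here is what was known.

\begin{lemma}\label{facts}
(1) If $\kappa$ is measurable then every coanalytic set is $\kappa$-homogeneously Souslin (Martin \cite{Martin}).

(2) Every homogeneously Souslin set is coanalytic if $0^{\rm long}$ does not exist, and also if $V=K$ is below a $\mu$-measurable cardinal (Koepke and Schindler \cite{KS}).

(3) The same conclusion holds in mice which satisfy {\sf ZFC} and lie in or below the region of $0^\P$, the sharp for one strong cardinal (Schlutzenberg \cite[\S 6]{thesis}, \cite{tame}).

(4) If $\delta_0<\delta_1$ are Woodin, then every $\delta_1^+$-universally Baire set is $\kappa$-homogeneously Souslin for all $\kappa<\delta_0$ (Martin, Steel and Woodin; cf.~\cite{DM}, \cite{LST}).

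(5) Let $1\le n<\omega$, and let $\delta$ be the least Woodin cardinal of ${\sf M}_n$. In ${\sf M}_n$, every homogeneously Souslin set is $\delta^+$-universally Baire, and the $\delta^+$-universally Baire sets are the ``correctly ${\bf\Delta}^1_{n+1}$'' sets (Schlutzenberg \cite[\S 6]{thesis}, \cite{tame}).
\end{lemma}

We want to extend (2) and (3) up to the large cardinal configuration at which they break down. Our premice are those of \cite{outline}. We write $P|\alpha$ for the level of $P$ of height $\alpha$, and $P||\alpha$ for its passive version. An extender $E$ is a {\em measure} if $\nu(E)=\crit(E)^+$; we then identify it with its normal ultrafilter. By ``$P\models o(\lambda)=\lambda^{++}$'' we mean that $\lambda^{++P}$ exists and that the indices of the total measures on $\lambda$ are cofinal in it.

\begin{defn}
A premouse is {\em modest} if it has no active initial segment $P$, with top extender $E$, such that $P\models o(\lambda)=\lambda^{++}$ for some $\lambda>\crit(E)$.
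\end{defn}

Modest mice go well beyond $0^\P$. They may, for instance, have a strong cardinal together with a proper class of $\lambda$ with $o(\lambda)=\lambda^+$. Our main results are the following.

\begin{thm}\label{thm1}
Suppose that $V=K$ and that $K$ is modest. Then every homogeneously Souslin set is coanalytic.
\end{thm}

\begin{thm}\label{thm2}
Let $\kappa<\lambda$. Suppose that $\kappa$ is $(\lambda+2)$-strong and that
\begin{quote}
$(*)_\lambda$ \ every subset of $V_{\lambda+1}$ is in $\Ult(V,U)$ for some normal measure $U$ on $\lambda$.
\end{quote}
Then every analytic set is $\kappa$-homogeneously Souslin.
\end{thm}

\begin{thm}\label{thm3}
Let $\delta$ be a Woodin cardinal. Then every $\delta^+$-universally Baire set is $\kappa$-homogeneously Souslin for all $\kappa<\delta$.
\end{thm}

\begin{cor}\label{cor}
Let $1\le n<\omega$. In ${\sf M}_n$, a set of reals is homogeneously Souslin if and only if it is $\delta^+$-universally Baire for the least Woodin cardinal $\delta$, if and only if it is correctly ${\bf\Delta}^1_{n+1}$.
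\end{cor}

All we use of ``$V=K$'' is that $V$ is an iterable premouse. The result of \cite{KS} on $K$ is stated for $\omega$-closed embedding normal forms. Under the hypothesis made there, such forms consist of finite iterates of $K$ by measures, so they yield homogeneously Souslin sets. Thus Theorem \ref{thm1} includes that result.

In $K$, $(*)_\lambda$ follows from $o(\lambda)=\lambda^{++}$. Hence the conclusion of Theorem \ref{thm1} fails as soon as some level $P$ of $K$ violates modesty with $\lambda^{++P}=\lambda^{++K}$. In this sense the configuration excluded in Theorem \ref{thm1} is the right one. In particular, two strong cardinals yield a homogeneously Souslin set which is not coanalytic, so modesty cannot be weakened to ``there is no inner model with a Woodin cardinal.'' We do not settle the cases where the configuration occurs only with $\lambda^{++P}$ collapsed in $K$, and we do not know whether $V=K$ can be dropped from Theorem \ref{thm1}.

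Theorem \ref{thm3} removes one Woodin cardinal from Lemma \ref{facts} (4). For $n=1$, Corollary \ref{cor} was conjectured in \cite[\S 6]{thesis}, where the problem for general $n$ is also left open.

We use two tools. Section 2 shows that certain coiterations of modest mice end before the next admissible ordinal. Section 3 introduces ``partition trees'' and constructs them. The theorems are derived in Section 4. The reader should know the basic theory of mice from \cite{outline}.

\section{Short coiterations.}

Iteration trees on premice are normal and maximal. Modesty is inherited by elementary submodels and by iterates. If $\mu$ is a limit cardinal of $P$, we say that $\kappa<\mu$ is {\em strong in} $P|\mu$ if the indices of extenders with critical point $\kappa$ are cofinal in $\mu$. The initial segment condition has the following standard consequence.
\begin{quote}
(ISC) \ If $E$ is the top extender of $P$, $\mu$ is a limit cardinal of $P$, and $\crit(E)<\mu\le\nu(E)$, then $\crit(E)$ is strong in $P|\mu$.
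\end{quote}
Hence, if $\kappa$ is strong in $P|\mu$, it is strong in $P|\mu'$ for all limit cardinals $\mu'\in(\kappa,\mu)$ of $P$.

\begin{lemma}\label{measure}
Let $P$ be modest with top extender $F$, let $\mu=\crit(F)$, and let some $\kappa$ be strong in $P|\mu$. Then $F$ is a measure, and the indices of the other total measures on $\mu$ are bounded in $\lh(F)$.
\end{lemma}

\pf. By modesty, no $\lambda>\kappa$ has $o(\lambda)=\lambda^{++}$ in $P|\mu$. So in $\Ult(P,F)$ the supremum $\zeta$ of the indices of the total measures on $\mu$ is less than $\mu^{++}$. Let $U$ be the normal measure derived from $F$. The factor map from $\Ult(P,U)$ to $\Ult(P,F)$ has $\zeta$ in its range, and it is the identity below $\eta=\mu^{++\Ult(P,U)}$. Thus $\zeta<\eta$. If $F$ were not a measure, the initial segment condition would put $U$ on the sequence of $\Ult(P,F)$ with index $\eta$, contrary to $\zeta<\eta$. So $F$ is a measure and $\eta=\lh(F)$.
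\done{Lemma \ref{measure}}

\begin{lemma}\label{trees}
Let ${\cal T}$ be an iteration tree on a modest premouse, with models $M_\alpha$ and extenders $E_\alpha$.

(a) If ${\cal T}$ has limit length, it has at most one cofinal branch, wellfounded or not.

(b) Suppose that $E_\beta$ is a measure which is applied to $M_\xi$ without a drop in model. Then either $\beta=\xi$, or else $\beta=\xi+1$ and $E_\xi$ is the top extender of $M_\xi$.
\end{lemma}

\pf. (a) We use the zipper argument of \cite{IT}. Let $b\neq c$ be cofinal branches, and let $\beta_0$ be above $b\cap c$. Among the $\beta>\beta_n$ with $\beta+1\in b\cup c$, consider those for which $\crit(E_\beta)$ is least. There are at most two; let $\beta_{n+1}$ be the largest, and let $\kappa_{n+1}$ be the critical point. For $n\ge1$ we have $\kappa_n<\kappa_{n+1}$. Also $\kappa_{n+1}<\nu(E_{\beta_n})$, because one of the two branches jumps over $\beta_n+1$. By (ISC) and Lemma \ref{measure}, $E_{\beta_2}$ is a measure. But $\kappa_3$ is a cardinal of $M_{\beta_2}|\lh(E_{\beta_2})$ strictly between $\kappa_2$ and $\nu(E_{\beta_2})$, a contradiction.

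(b) Let $\mu=\crit(E_\beta)$. If $\xi\le\alpha<\beta$, then $\lh(E_\alpha)$ is a cardinal of $M_\beta|\lh(E_\beta)$ above $\mu$, so it is the $\mu^+$ of that model. Thus $\beta\le\xi+1$. If $\beta=\xi+1$ then $M_\xi|\lh(E_\xi)$ projects to $\mu$ or below. As there is no drop, it is all of $M_\xi$.
\done{Lemma \ref{trees}}

Measuring comparisons against admissible ordinals is an old idea; cf.~\cite{mitchellmodels}. We need a strict bound, in the presence of overlapping extenders.

\begin{thm}\label{short}
Let $M$ and $N$ be elementarily equivalent, $(\omega_1+1)$-iterable, modest, passive premice with the same reals. Suppose that $M$ is a pointwise definable model of ${\sf ZFC}^-$ whose largest cardinal is a double successor. Let $y$ be a real, let $\delta=\omega_1^y$, and suppose that $M,N\in{\mathbb A}=L_\delta[y]$. Then the coiteration of $M$ with $N$ is an element of ${\mathbb A}$. It ends with a common model, and neither main branch drops.
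\end{thm}

\pf\ of Theorem \ref{short}. Let $({\cal T},{\cal U})$ be the coiteration, without padding. We write $M_\alpha$, $E_\alpha$, $i_{\alpha\beta}$ for the models, extenders and maps of ${\cal T}$, and $N_\alpha$, $F_\alpha$, $j_{\alpha\beta}$ for those of ${\cal U}$. The theory of $M$ is not in $M$, hence not in any iterate of $M$ or $N$. So neither last model is a proper initial segment of the other. The common last model $Q$ satisfies ${\sf ZFC}^-$ and is therefore sound, so neither main branch drops. Recall that if $E$ is used on either side, then $\lh(E)$ is a cardinal of $Q$ and $(Q||\lh(E),E)$ is a modest premouse.

The first claim adapts the argument by which, below $0^\P$, universal weasels are shown to be iterates of $K$.

\begin{claim}\label{linear}
${\cal U}$ is a linear iteration by measures. If $\mu$ is one of its critical points, then some $E$ with $\crit(E)<\mu<\nu(E)$ is used on the main branch of ${\cal T}$. In particular, some cardinal is strong in $Q|\mu$.
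\end{claim}

\pf\ of Claim \ref{linear}. Let $F$ be applied to $N_\alpha$ on the main branch of ${\cal U}$, let $\mu=\crit(F)$, and let $H$ be the Skolem hull of the set $\mu$ in $Q$. Then $H\subset{\rm ran}(j_{\alpha\infty})$, so $\mu\notin H$.

Let $M_\beta$ be the first model on the main branch of ${\cal T}$ which either is the last one or has an extender $E$ with $\nu(E)>\mu$ applied to it on that branch. As $M$ is pointwise definable, $M_\beta$ is the Skolem hull of $\mu$. Since $\mu\notin H$, the extender $E$ exists and $\crit(E)\le\mu$. If $\crit(E)=\mu$, then ${\rm ran}(i_{\beta\infty})=H\subset{\rm ran}(j_{\alpha\infty})$, so the two maps agree on subsets of $\mu$. Then $E$ and $F$ are compatible, which is impossible in a coiteration. Hence $\crit(E)<\mu$.

By (ISC) and Lemma \ref{measure}, $F$ is a measure. The models on the main branch of ${\cal U}$ are passive, so by Lemma \ref{trees} (b) that branch is all of ${\cal U}$.
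\done{Claim \ref{linear}}

The first $\delta$ stages of the coiteration are given by a $\Sigma_1$ recursion over ${\mathbb A}$. At successor stages we use that wellfounded structures in ${\mathbb A}$ have their transitive collapses in ${\mathbb A}$. At a limit stage the tree built so far is coded by a real in ${\mathbb A}$. By Lemma \ref{trees} (a), its cofinal branch is a $\Sigma^1_1$ singleton in this code, so it is hyperarithmetic in the code and lies in ${\mathbb A}$.

Assume towards a contradiction that the coiteration does not end before stage $\delta$. The indices of the disagreements at stages below $\delta$ are cofinal in $\delta$, and every premouse in ${\mathbb A}$ has height less than $\delta$. So both sides move cofinally often, hence $\delta$ times. Thus $M_\delta$ and $N_\delta$ exist, and they agree with $Q$ below $\delta$.

By a {\em club} we now mean a closed unbounded subset of $\delta$ which is $\Delta_1$ over ${\mathbb A}$. By admissibility, the closure points of a $\Sigma_1$ function from $\delta$ to $\delta$ form a club. So do the limit points of a club and the intersection of two clubs. We pass to tails of clubs without comment.

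\begin{claim}\label{club}
Some $\kappa$ is strong in $Q|\delta$. There is a club $C$ of limit ordinals above $\kappa$ such that for $\beta<\gamma$ in $C\cup\{\delta\}$, both $i_{\beta\gamma}$ and $j_{\beta\gamma}$ exist, have critical point $\beta$, and send $\beta$ to $\gamma$.
\end{claim}

\pf\ of Claim \ref{club}. For limit $\gamma<\delta$ we have $\crit(j_{\gamma\delta})\ge\gamma$. Put $I_\gamma=\{\xi\colon j_{\gamma\delta}(\xi)<\delta\}$. As $N_\delta$ is wellfounded, either $I_\gamma$ always consists of all ordinals in the domain of $j_{\gamma\delta}$, or $I_\gamma=j_{\gamma\delta}^{-1}(\delta)$ for all large $\gamma$. In both cases $\gamma\mapsto I_\gamma$ is $\Sigma_1$ on a tail. For each $\xi\in I_\beta$ there is a limit $\gamma<\delta$ with $j_{\beta\gamma}(\xi)<\gamma$. By $\Sigma_1$ collection, $I_\gamma=\gamma$ on a club. For such $\gamma$ the ordinal $\gamma\le\crit(j_{\gamma\delta})$ is in the domain of $j_{\gamma\delta}$. So the second case holds, and $j_{\gamma\delta}(\gamma)=\delta$ on a club. By Claim \ref{linear} and elementarity, some $\kappa$ is strong in $Q|\delta$.

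By Lemma \ref{measure}, every extender of ${\cal T}$ with critical point in $(\kappa,\delta)$ is a measure. The branch $[0,\delta)_{\cal T}$ drops only finitely often. So by Lemma \ref{trees} (b), its consecutive elements eventually differ by at most $2$, and it contains all sufficiently large limit ordinals. The argument of the previous paragraph now applies to the maps $i_{\gamma\delta}$ as well.
\done{Claim \ref{club}}

Put $P_\gamma={\cal P}(\gamma)\cap Q$. For $\gamma\in C$ this is the power set of $\gamma$ in both $M_\gamma$ and $N_\gamma$. Also $P_\delta={\cal P}(\delta)\cap N_\delta$. For $\gamma\in C$ let $U_\gamma$ be the measure which is applied to $M_\gamma$ along $[0,\delta)_{\cal T}$. Both $U_\gamma$ and $F_\gamma$ have index $\gamma^{++Q}$, and both are used. Therefore
\begin{equation}\label{differ}
U_\gamma\neq F_\gamma\quad\mbox{for all }\gamma\in C.
\end{equation}

\begin{claim}\label{reflect}
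(a) $P_\delta={\cal P}(\delta)\cap M_\delta$.

(b) Let $B\subset P_\delta$. For $\gamma\in C$ put $B_\gamma=\{X\in P_\gamma\colon i_{\gamma\delta}(X)\in B\}$ and $B'_\gamma=\{X\in P_\gamma\colon j_{\gamma\delta}(X)\in B\}$. If $\gamma\mapsto(B_\gamma,B'_\gamma)$ is $\Sigma_1$ over ${\mathbb A}$, then $B_\gamma=B'_\gamma$ on a club.
\end{claim}

\pf\ of Claim \ref{reflect}. (a) Let $X\subset\delta$ be in $M_\delta\setminus N_\delta$. The map $\beta\mapsto X\cap\beta$ is $\Sigma_1$. For each $\alpha\in C$ and $Y\in P_\alpha$ there is $\beta\in C$ with $j_{\alpha\beta}(Y)\neq X\cap\beta$. By $\Sigma_1$ collection there is a limit point $\gamma$ of $C$ such that for $\alpha<\gamma$ such a $\beta$ is always found below $\gamma$. Then $X\cap\gamma\notin N_\gamma$, although $X\cap\gamma\in P_\gamma$. The other inclusion is symmetric.

(b) If $X\in B_\alpha\triangle B'_\alpha$, then $i_{\alpha\delta}(X)\neq j_{\alpha\delta}(X)$, so $i_{\alpha\beta}(X)\neq j_{\alpha\beta}(X)$ for some $\beta\in C$. Let $\gamma$ be a limit point of $C$ such that for $\alpha<\gamma$ such a $\beta$ is always found below $\gamma$. Given $Y\in P_\gamma$, pick $\alpha\in C\cap\gamma$ with $Y=i_{\alpha\gamma}(Y\cap\alpha)=j_{\alpha\gamma}(Y\cap\alpha)$. Then $Y\cap\alpha\notin B_\alpha\triangle B'_\alpha$, and hence $Y\notin B_\gamma\triangle B'_\gamma$.
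\done{Claim \ref{reflect}}

The measure $U_\gamma$ need not be on the sequence of $M_\gamma$, so we enlarge these models. Let $\gamma\in C\cup\{\delta\}$. Suppose first that $M_\delta$ is active and that its top extender has critical point $\kappa'<\delta$. We may assume that $\kappa'<\min C$. Let $G_\gamma$ be the top extender of $M_\gamma$, and let $\hat M_\gamma$ be the image of $Q|\kappa'$ under the ultrapower map of $G_\gamma$. It is wellfounded by iterability. The Shift Lemma gives elementary maps $[a,f]\mapsto[i_{\beta\gamma}(a),f]$ from $\hat M_\beta$ to $\hat M_\gamma$. They agree with $i_{\beta\gamma}$ on $P_\beta$, and we also call them $i_{\beta\gamma}$. In all other cases let $\hat M_\gamma=M_\gamma$. In every case the maps are $\Sigma_1$-elementary, with direct limit $\hat M_\delta$.

Consider the model reached by ${\cal T}$ once all extenders of length at most $\gamma^{+Q}$ have been used. As $P_\gamma={\cal P}(\gamma)\cap M_\gamma$, this model is $M_\gamma$, unless $M_\gamma$ is active of height $\gamma^{+Q}$. In that case $E_\gamma=G_\gamma$, and the model is $M_{\gamma+1}$, which has $\hat M_\gamma$ as a cardinal initial segment. Either way, the model agrees with $\hat M_\gamma$ below $\gamma^{++\hat M_\gamma}$ and has the same total measures on $\gamma$. All extenders used from then on have length at least $\gamma^{++Q}$. This gives the following.
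\begin{itemize}
\item[(i)] $\hat M_\gamma$, $N_\gamma$ and $Q$ agree below $\gamma^{++Q}$. If $\gamma\in C$, then $U_\gamma$ is on the sequence of $\hat M_\gamma$.
\item[(ii)] A total measure on $\delta$ which is on the sequences of both $\hat M_\delta$ and $N_\delta$ is on the sequence of $Q$.
\end{itemize}
For (ii), note that by coherence such a measure determines the level at which it is indexed, so that there is no disagreement up to and including this level.

\medskip
{\em Case 1.} $Q\not\models o(\delta)=\delta^{++}$.

Pick $\zeta\in(\delta^{+Q},\delta^{++Q})$ above the indices of all total measures of $Q$ on $\delta$. Let $B\in Q|\delta^{++Q}$ be a subset of $P_\delta$ which codes $Q|\zeta$. By (i), $B$ is in $\hat M_\delta$ and in $N_\delta$. For large $\gamma\in C$ its preimages are $B_\gamma$ and $B'_\gamma$, and they code levels of $\hat M_\gamma$ and of $N_\gamma$. By Claim \ref{reflect} (b), on a club these two levels are equal, say of height $\zeta_\gamma$. By (\ref{differ}), $U_\gamma$ and $F_\gamma$ are then indexed above $\zeta_\gamma$.

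Consequently $\hat M_\delta$ and $N_\delta$ have total measures on $\delta$ indexed above $\zeta$. Let $U$ and $F$, respectively, be the first ones. By (ii) there is some $X\in U\setminus F$. Take $\gamma$ in our club with
$$X=i_{\gamma\delta}(X\cap\gamma)=j_{\gamma\delta}(X\cap\gamma).$$
The first total measure on $\gamma$ above $\zeta_\gamma$ in $\hat M_\gamma$ contains $X\cap\gamma$, and the first one in $N_\gamma$ does not. By (i) these measures must be $U_\gamma$ and $F_\gamma$. So $\gamma\in i_{\gamma\delta}(X\cap\gamma)$ and $\gamma\notin j_{\gamma\delta}(X\cap\gamma)$, a contradiction.

\medskip
{\em Case 2.} $Q\models o(\delta)=\delta^{++}$.

For $\gamma\in C$, Claim \ref{linear} gives an extender $E$ on the main branch of ${\cal T}$ with $\crit(E)<\gamma<\nu(E)$. It is not a measure, so $\crit(E)\le\kappa$ by Lemma \ref{measure}. The intervals $[\crit(E),\nu(E))$ along a branch are disjoint, so $E$ does not depend on $\gamma$. Using modesty for the last inequality, we get
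$$\delta\le\nu(E)<\lh(E)\le\delta^{++Q}.$$
Thus $E$ is either $G_\delta$, or it is an element of $\hat M_\delta$ which is on its sequence with index $\delta^{++Q}$. For large $\gamma\in C\cup\{\delta\}$ let $E^\gamma$ be $G_\gamma$ or $i_{\gamma\delta}^{-1}(E)$, accordingly.

Let $M_\beta$ be the model to which $E$ is applied, so that $\beta<\delta$. Put $R_\gamma=\Ult(M_\beta,E^\gamma)$. The Shift Lemma gives elementary maps $R_\gamma\to R_\delta$ which agree with $i_{\gamma\delta}$ on $P_\gamma$, and $R_\delta$ is the direct limit. As $R_\delta$ is a model of ${\cal T}$, all $R_\gamma$ are wellfounded, and $\gamma\mapsto R_\gamma$ is $\Sigma_1$ on $C$. By the definition of $\hat M_\gamma$ or by coherence, $R_\gamma$ agrees with $\hat M_\gamma$ below $\gamma^{++R_\gamma}$.

By Lemma \ref{measure} and the case hypothesis, no extender with critical point $\delta$ is used. Hence the iteration maps from $R_\delta$ and from $N_\delta$ to $Q$ fix all ordinals up to $\delta^{++Q}$. Let $q=\nu(E)$. Every element of $R_\delta$ is definable from finitely many ordinals below $q$, and hence from $q$, $\delta$ and a member of $P_\delta$. Passing through $Q$, we see that in $N_\delta$, too, every ordinal below $\delta^{++}$ is definable in this way. By elementarity the corresponding statements hold in $R_\gamma$ and $N_\gamma$, with $\gamma$, $P_\gamma$ and the respective preimages of $q$.

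Let $B\subset P_\delta$ code the set of pairs $(\varphi,X)$ with $X\in P_\delta$ and $Q\models\varphi(X,\delta,q)$. Then $B_\gamma$ and $B'_\gamma$ code the corresponding theories of $R_\gamma$ and $N_\gamma$, so they are $\Sigma_1$ functions of $\gamma$. By Claim \ref{reflect} (b) they coincide on a club. For such $\gamma$ the two Skolem hulls are isomorphic, whence
$$R_\gamma||\gamma^{++R_\gamma}=N_\gamma||\gamma^{++N_\gamma}.$$
So $F_\gamma$ is on the sequence of $\hat M_\gamma$, with the same index as $U_\gamma$. This contradicts (\ref{differ}).
\done{Theorem \ref{short}}

\section{Partition trees.}

This section uses no fine structure.

\begin{defn}
Let $A\subset{}^\omega\omega$, and let $Z$ be a set. A tree $W$ on some $\omega\times X$ is a {\em $Z$-partition tree} for $A$ if $p[W]\subset A$ and for every $c\colon W\to Z$ there is $\tau\colon{}^{<\omega}\omega\to Z$ with the following property. For each $x\in A$ there is $F$ such that $(x,F)\in[W]$ and $c(x\res n,F\res n)=\tau(x\res n)$ for all $n>0$.
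\end{defn}

The next lemma derives measures from an embedding as in Woodin's proofs of weak homogeneity (cf.~\cite{DM}).

\begin{lemma}\label{derive}
Let $j\colon V\to M$ be elementary, with $M$ transitive and $\crit(j)=\kappa$. If $A$ has a $V_{\kappa+2}$-partition tree $W\in V^M_{j(\kappa)}$, then $A$ is $\kappa$-homogeneously Souslin.
\end{lemma}

\pf. For $(s,f)\in W$ let $c(s,f)$ be the ultrafilter of all $Y\subset{}^{|s|}V_\kappa$ such that $((W,f(i))\colon i<|s|)\in j(Y)$. Take $\tau$ for $c$. Let $\mu_\emptyset$ be trivial, and let $\mu_s=\tau(s)$ if $s\neq\emptyset$ is an initial segment of a member of $A$. These ultrafilters project to one another.

Let $x\in A$, with witness $F$, and let $Y_n\in\mu_{x\res n}$. Then $((W,F(i))\colon i<\omega)$ is a thread through the sets $j(Y_n)$. By absoluteness there is such a thread in $M$, and by elementarity the $Y_n$ have a thread.

Now let $x\notin A$ be in the closure of $A$. Let $Y_n$ consist of all $((W',f(i))\colon i<n)$ such that $W'\in V_\kappa$ is a tree, $p[W']\subset A$, and $(x\res n,f)\in W'$. Then $Y_n\in\mu_{x\res n}$, and there is no thread.

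For any remaining $s$, let $r$ be its longest initial segment already dealt with. Put $\mu_s=\mu_r\times D_{|s|-|r|}$, where $D_n$ is the $n$-th power of a fixed normal measure on $\kappa$, viewed as a measure on decreasing $n$-tuples. This makes the towers outside the closure of $A$ countably incomplete.
\done{Lemma \ref{derive}}

Given $W$ and $c$, a {\em position} is a pair $p=(s,\vec z)\in{}^n\omega\times{}^nZ$. We say that $f$ {\em fits} $p$ if $(s,f)\in W$ and $c(s\res(i+1),f\res(i+1))=z_i$ for all $i<n$. The {\em rank} of a member of an inductively defined set is the stage at which it enters the set. When we work in an iterate of $V$, we use the names of objects of $V$ for their images.

All critical points below will exceed the rank of $Z$, so that $x$ and $\tau$ are not moved. By absoluteness and elementarity, it therefore suffices to find the required $F$ as a branch through the image of $W$ in some wellfounded iterate of $V$. It need not belong to that iterate.

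Both of our constructions follow the same plan. We define by induction the situations from which the attempt to find $\tau$ can be defeated. If the initial situation is not among them, we obtain $\tau$. If it is, then the record of the defeat is itself a branch of $W$, and playing the colours of this branch gives a contradiction. The first construction adapts the rank games with which Neeman unravels coanalytic sets from $(*)_\lambda$ \cite{unravel}, \cite{revisited}.

\begin{thm}\label{analytic}
Assume $(*)_\lambda$, and let $A$ be analytic. There is a tree $W$, definable with parameters over $H_{(2^\lambda)^+}$, which is a $Z$-partition tree for $A$ for every nonempty $Z\in V_\lambda$.
\end{thm}

\pf\ of Theorem \ref{analytic}. Fix linear orders $<_s$ on $\{0,\dots,|s|\}$, increasing with $s$ and with largest element $0$, such that $x\in A$ if and only if $<_x\,=\bigcup_n<_{x\res n}$ is illfounded. For $s\neq\emptyset$ let $m(s)$ be the immediate $<_s$-successor of $|s|$.

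An {\em $s$-iteration} is a finite linear iteration of $V$ whose steps are indexed by $\{0,\dots,|s|\}$ in the order $<_s$. Step $i$ takes the ultrapower of the current model $M_i$ by a normal measure $U_i\in M_i$ on the image $\lambda_i$ of $\lambda$. We call the last model $M_\infty$, and we identify the iteration with its sequence of measures.

Let $|s|=n$, let $m=m(s\cat k)$, and let $U\in M_m$ be a normal measure on $\lambda_m$, with ultrapower map $j_U$ defined on $M_m$. To {\em insert} $U$ is to form the following $s\cat k$-iteration. Keep the steps $i<_s m$, use $U$ for step $n+1$, and replace the steps $i\ge_s m$ by their images under $j_U$. Objects attached to the steps $i\ge_s m$ are also replaced by their images.

Suppose that we are given $x\res n$-iterations for all $n$, each obtained from the previous one by an insertion. For an initial segment $I$ of $<_x$, let $M^n_I$ be the model reached in the $n$-th iteration after the steps in $I$. Map $M^n_I$ to $M^{n+1}_I$ by the relevant $j_U$ if $n+1\in I$, and by the identity otherwise. Let $M_I$ be the direct limit. These maps commute with the iteration maps. So $M_I$ is an internal ultrapower of $M_{I\setminus\{i\}}$ if $I$ has a largest element $i$, and otherwise, for $I\neq\emptyset$, it is the direct limit of the $M_J$ with $J\subsetneq I$. Hence:
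\begin{itemize}
\item[(A)] If $I$ is wellordered by $<_x$, then $M_I$ is a linear iterate of $V$, and so it is wellfounded.
\end{itemize}
Suppose that $x\in A$, and let $I$ be the wellfounded part of $<_x$. Put $n_0=0$, and let $n_{r+1}$ be the least natural number outside $I$ which is $<_x n_r$. By minimality:
\begin{itemize}
\item[(B)] We have $n_r<n_{r+1}$ and $m(x\res n_{r+1})=n_r$. For $n_r\le n<n_{r+1}$, the model $M_{n_r}$ of the $n$-th iteration is $M^n_I$.
\end{itemize}

Let $(s,F)\in W$ if $F(n)=({\cal I}_n,\beta_n)$ for $n<|s|$, subject to these conditions: ${\cal I}_n$ is an $s\res n$-iteration, $\beta_n$ is below the image of $\lambda^+$ in its last model, and if $n+1<|s|$ then ${\cal I}_{n+1}$ arises from ${\cal I}_n$ by inserting some $U$ with $\beta_{n+1}<j_U(\beta_n)$. By (A), applied to $I=\omega$, we have $p[W]\subset A$. The structure $H_{(2^\lambda)^+}$ contains all these measures and ordinals and is closed under $\lambda$-sequences, so $W$ is definable over it.

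Fix $Z$ and $c\colon W\to Z$. We make two inductive definitions. The first concerns pairs $(p,\vec X)$, where $p=(s,\vec z)$ is a position and $\vec X=(X_0,\dots,X_{|s|})\in V_\lambda$. Let ${\cal B}$ be the least set which contains $(p,\vec X)$ whenever
\begin{quote}
there is $k$ such that for every $z\in Z$, with $p'=(s\cat k,\vec z\cat z)$, there is $Y$ such that $(p',Y)\in X_{m(s\cat k)}$ and $(p',\vec X\cat X)\in{\cal B}$ for all $X\in Y$.
\end{quote}
Ranks in ${\cal B}$ are less than $\lambda^+$.

The second concerns pairs $(p,Y)$ with $Y\subset V_\lambda$, which we code as members of $V_{\lambda+1}$. Let $({\cal C}_f)$, indexed by the second coordinates of nodes of $W$, be the least family such that $(p,Y)\in{\cal C}_f$ whenever
\begin{quote}
for every $f'\supset f$ which fits $p$, there are a normal measure $U$ on $\lambda$ and some $X\in j_U(Y)$ with $X\subset{\cal C}_{f'}$.
\end{quote}
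Put $f_0=\emptyset$ and $X_0={\cal C}_\emptyset$. By $(*)_\lambda$ pick $U_0$ with $X_0\in\Ult(V,U_0)$. This is our $\emptyset$-iteration.

\medskip
{\em Case 1.} In $\Ult(V,U_0)$, $(\emptyset,(X_0))\notin{\cal B}$.

By recursion on $s$ we choose a position $p=(s,\vec z)$, an $s$-iteration, and $f_i,X_i$ for $i\le|s|$. We require that in $M_i$ the sequence $f_i$ fits $p\res i$ and $X_i={\cal C}_{f_i}$. We also require that $\vec X\in M_\infty$ and that $(p,\vec X)\notin{\cal B}$ there.

Let $|s|=n$, let $k$ be given, and let $m=m(s\cat k)$. Choose $z$ witnessing that the clause for ${\cal B}$ fails at $k$. Put $\tau(s\cat k)=z$ and $p'=(s\cat k,\vec z\cat z)$. In $M_\infty$ let
$$Y=\{X\in V_{\lambda_m}\colon(p',\vec X\cat X)\in{\cal B}\}.$$
Then $Y\in M_m$ and $(p',Y)\notin X_m$. Work in $M_m$, where $X_m={\cal C}_{f_m}$. There is $f_{n+1}\supset f_m$ which fits $p'$ and is such that $X_{n+1}={\cal C}_{f_{n+1}}$ is not in $j_U(Y)$ for any $U$. By $(*)_\lambda$ choose $U$ with $X_{n+1}\in\Ult(M_m,U)$, and insert it. As $X_{n+1}\notin j_U(Y)$, we have $(p',j_U(\vec X)\cat X_{n+1})\notin{\cal B}$ in the new last model. Since $j_U$ fixes $X_i$ for $i<_s m$, the requirements persist.

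Let $x\in A$. By (A) and (B), the images of the $f_{n_r}$ form an increasing sequence of elements of the wellfounded model $M_I$. Their union is a branch along $x$ with the colours prescribed by $\tau$. So $\tau$ is as desired.

\medskip
{\em Case 2.} Otherwise.

We derive a contradiction by building a single branch $(x,F)$ of $W$. At stage $n$ we have $s=x\res n$, the sequence $F\res n$, the position $p$ which it fits, an $s$-iteration ${\cal I}_n$, and $X_i,\rho_i$ for $i\le n$. Let $f_i$ be the image of $F\res i$ in $M_i$. We require that in $M_i$ all members of $X_i$ are in ${\cal C}_{f_i}$ with rank less than $\rho_i$. We also require that $(p,\vec X)\in{\cal B}$ in $M_\infty$, say with rank $\beta_n$. At the start any large $\rho_0$ will do.

Put $F(n)=({\cal I}_n,\beta_n)$. Let $k=x(n)$ witness that $(p,\vec X)$ enters ${\cal B}$ at stage $\beta_n$, and let $m=m(s\cat k)$. For the colour $z=c(s\cat k,F\res(n+1))$ we get $(p',Y)\in X_m$ such that $(p',\vec X\cat X)$ has rank less than $\beta_n$ for all $X\in Y$.

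In $M_m$, $(p',Y)$ is in ${\cal C}_{f_m}$ with some rank $\rho_{n+1}<\rho_m$. The image $f_{n+1}$ of $F\res(n+1)$ in $M_m$ extends $f_m$ and fits $p'$. So there are $U$ and $X_{n+1}\in j_U(Y)$ such that all members of $X_{n+1}$ are in ${\cal C}_{f_{n+1}}$ with rank less than $\rho_{n+1}$. Insert $U$. The requirements persist, and $\beta_{n+1}<j_U(\beta_n)$.

Now $x\in p[W]\subset A$. By (B), the images of the $\rho_{n_r}$ form a descending sequence of ordinals of $M_I$. This contradicts (A).
\done{Theorem \ref{analytic}}

In the second construction the role of (A) is played by a theorem of Martin and Steel \cite{IT} (cf.~also \cite[\S\S 1--2]{handbook}).

\begin{lemma}\label{branch}
Consider an iteration tree of length $\omega$ on $V$. Suppose that in the $n$-th model the length and the strength of the $n$-th extender are equal and inaccessible, and that these lengths increase with $n$. Then all models of the tree are wellfounded, and the tree has a cofinal wellfounded branch.
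\end{lemma}

\begin{thm}\label{ub}
Let $\delta$ be Woodin, let $A$ be $\delta^+$-universally Baire, and let $Z\in V_\delta$ be nonempty. Then $A$ has a $Z$-partition tree in $V_\delta$.
\end{thm}

\pf\ of Theorem \ref{ub}. A {\em card} is a pair $w=(\kappa_w,Y_w)$, where $\kappa_w<\delta$ is inaccessible, $Z\in V_{\kappa_w}$, and $Y_w\subset V_{\kappa_w}$. A {\em history} is a tuple $h=(s;w_{-1},\dots,w_{n-1})$, where $s=s_h\in{}^n\omega$ and the $w_i=(\kappa_i,Y_i)$ are cards with increasing $\kappa_i$. A {\em move} from $h$ with digit $k$ is a triple $(w,l,E)$ with the following properties:
\begin{itemize}
\item $h'=(s\cat k;w_{-1},\dots,w_{n-1},w)$ is a history, and $-1\le l<n$;
\item $E$ is an extender with critical point $\kappa_l$, whose length and strength are both the least inaccessible above $\kappa_w$;
\item $h'\in j_E(Y_l)$.
\end{itemize}

For $B\subset V_\delta$, call $\kappa$ {\em $B$-strong} if for every $\alpha<\delta$ there is $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\alpha$, $V_\alpha\subset M$ and $j(B)\cap V_\alpha=B\cap V_\alpha$. As $\delta$ is Woodin, such $\kappa$ are unbounded in $\delta$. A {\em $B$-card} is a card $(\kappa,B\cap V_\kappa)$ where $\kappa$ is $B$-strong. Clearly:
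\begin{itemize}
\item[$(\dagger)$] If $w_l$ is a $B$-card of $h$, and $h'\in B$ extends $h$ by one digit and one card $w$, then some move $(w,l,E)$ leads from $h$ to $h'$.
\end{itemize}

A {\em scheme} consists of the following data. There is a set of {\em states}, each of them positive or negative. Each state $\sigma$ has a history $h_\sigma$ and a set of {\em successors}, which are states of the same sign. To each $\sigma$ and $k$ a move from $h_\sigma$ with digit $k$ is assigned. Finally, there is an initial state $\sigma_0$ with history $(\emptyset;w_{-1})$. We require:
\begin{itemize}
\item[(S1)] Every member of $Y_{-1}$ is the history of a state.
\item[(S2)] If $(w,l,E)$ is assigned to $\sigma$ and $k$, then every member of $Y_w$ is the history of a successor of $\sigma$.
\item[(S3)] Consider an infinite sequence of states, each a successor of the previous one, whose sequences $s_{h_\sigma}$ are longer and longer initial segments of $x$. Then $x\in A$ if and only if these states are positive.
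\end{itemize}
The next claim is a version of Neeman's genericity iterations of length $\omega$ (cf.~\cite[\S\S 6--7]{handbook}), with inductive definitions in place of types.

\begin{claim}\label{scheme}
There is a scheme in $V_\delta$.
\end{claim}

\pf\ of Claim \ref{scheme}. Let $T$ and $S$ witness that $A=p[T]$ is $\delta^+$-universally Baire. Let $R$ consist of disjoint copies of $T$ and $S$, joined at the root $\emptyset$. For $t\in R$ let $s_t$ be its first coordinate.

We define sets $G_t$ of cards for $t\in R$. Write $G^h_t$ for the set of histories which properly extend $h$ and whose last card is in $G_t$. Let $(G_t)$ be the least family such that $w\in G_t$ whenever
\begin{quote}
for each history $h$ and index $l$ with $w_l=w$, each $k$, and each immediate successor $t'$ of $t$ with $s_{t'}\subset s_h\cat k$, there is a move $(u,l,E)$ from $h$ with digit $k$ such that $Y_u\subset G^h_{t'}$.
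\end{quote}

An {\em odd state} is a pair $(t,h')$ such that $t\in R\setminus\{\emptyset\}$, $s_t\subset s_{h'}$, and the history $h'$ extends some history $h$ by one digit and a $G^h_t$-card. Its history is $h'$, and it is positive if and only if $t$ is in the copy of $T$. Let $O_t$ be the set of histories of those odd states whose first coordinate is an immediate successor of $t$. These states are the successors of $(t,h')$.

Every $O_t$-card $w$ is in $G_t$. For given $h$, $k$ and $t'$ as in the clause above, extend $h$ by $k$ and a sufficiently large $G^h_{t'}$-card. The result is in $O_t$, so $(\dagger)$ supplies the move.

Now let $(t,h')$ be an odd state, with $h$ as in its definition, and let $k$ be given. Extend $h'$ by $k$ and a sufficiently large $O_t$-card. By the previous paragraph the result is in $G^h_t$. So $(\dagger)$, applied to the last card of $h'$, supplies a move which satisfies (S2).

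The {\em even states} are the members of the least set ${\cal E}$ of histories which contains $h$ whenever for every $k$ there is a move $(u,l,E)$ from $h$ with digit $k$ and $Y_u\subset{\cal E}$. An even state is negative and is its own history, and its successors are the even states of smaller rank. So moves satisfying (S2) exist for even states, too. Condition (S3) is clear, since an infinite chain must consist of odd states.

Let $w_{-1}$ be an $O_\emptyset$-card, so that (S1) holds. We show that $\sigma_0=(\emptyset;w_{-1})$ is in ${\cal E}$. Suppose not, and let ${\mathbb P}$ be the set of histories outside ${\cal E}$ which extend $\sigma_0$, ordered by extension. For $h\in{\mathbb P}$ fix a digit $k_h$ for which the clause for ${\cal E}$ fails.

Suppose that $h\in{\mathbb P}$ contains a card $w\in G_t$, and that $t'$ is an immediate successor of $t$ with $s_{t'}\subset s_h\cat k_h$. The move given by $w\in G_t$ has $Y_u\not\subset{\cal E}$. So $h$ has a proper extension in ${\mathbb P}$ with a card whose rank in $G_{t'}$ is less than the rank of $w$ in $G_t$. Taking $t=\emptyset$ and $w=w_{-1}$, we see in particular that every $h\in{\mathbb P}$ has a proper extension in ${\mathbb P}$.

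As $|{\mathbb P}|\le\delta$, in $V^{\Col(\omega,\delta)}$ there is a $V$-generic $g\subset{\mathbb P}$. The real $x=\bigcup_{h\in g}s_h$ is in $p[R]$, say by the branch $(t_n\colon n<\omega)$. By density, the histories in $g$ contain cards in $G_{t_n}$, $n<\omega$, of strictly decreasing ranks. This is absurd.

We have obtained a scheme. Intersect it with an elementary submodel of a large $V_\theta$ which contains the scheme, has size less than $\delta$, and has transitive intersection with $V_\delta$. Conditions (S1)--(S3) persist, and after renaming the states the result is in $V_\delta$.
\done{Claim \ref{scheme}}

Fix a scheme in $V_\eta$, where $\eta<\delta$ is inaccessible. Let $\sigma_{-1}$ be a symbol of which every state counts as a successor.

A {\em run} along $s\in{}^n\omega$ is a sequence $(\sigma_0,\dots,\sigma_n)$ of the following kind. Put $M_{-1}=M_0=V$. For $i<n$ let $(w_i,l_i,E_i)$ be the move assigned in $M_i$ to $\sigma_i$ and $s(i)$, and let
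$$j_i\colon M_{l_i}\to M_{i+1}=\Ult(M_{l_i},E_i).$$
We demand that in $M_{i+1}$, $\sigma_{i+1}$ is a successor of $j_i(\sigma_{l_i})$ with history $(s\res(i+1);w_{-1},\dots,w_i)$.

The models $M_i$ and $M_{i+1}$ agree below the length of $E_i$, which exceeds $\kappa_i+1$ and is at most $\kappa_{i+1}$. So the ultrapowers make sense, and $j_i$ agrees with $j_{E_i}^{M_i}$ on subsets of $V_{\kappa_{l_i}}$. By (S1) and (S2), every run can be continued with every digit. All runs lie in $V_\eta$, and the $j_i$ fix $\eta$.

An infinite run along $x$ gives an iteration tree as in Lemma \ref{branch}, once the nodes $-1$ and $0$ are identified. Along a wellfounded branch, the images of the states $\sigma_i$, $i>0$, form a chain as in (S3). By absoluteness and elementarity we get:
\begin{itemize}
\item[$(\ddagger)$] An infinite run along $x$ has a wellfounded branch. The states $\sigma_i$, $i>0$, on such a branch are positive if $x\in A$, and negative if $x\notin A$.
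\end{itemize}

Let $(s,F)\in W$ if $F(i)=(\sigma_i,\beta_i)$ for $i<|s|$, subject to these conditions: the $\sigma_i$ form a run along an initial segment of $s$, $\beta_i<\eta$, and $\beta_{i+1}<j_i(\beta_{l_i})$ whenever $i+1<|s|$, $l_i\ge0$ and $\sigma_{l_i}$ is negative. Then $W\subset V_\eta$, and $p[W]\subset A$ by $(\ddagger)$.

Fix $c\colon W\to Z$. A {\em configuration} is a triple $(\sigma,f,e)$ as follows. First, $\sigma$ is a state, say with history $h=(s;w_{-1},\dots,w_{n-1})$. Second, $e=(h,\vec z,P_{-1},\dots,P_{n-1})$, where $\vec z\in{}^nZ$ and $P_i\subset V_{\kappa_i}$. Third, $f$ fits $(s,\vec z)$ if $\sigma$ is positive, and $f=\emptyset$ otherwise. We write $e\cat(k,w,z,P)$ for the evident one-step extension of $e$.

We define a set ${\cal C}$ of configurations. Write $D(\sigma,f)$ for the set of $e'\in V_\eta$ such that ${\cal C}$ contains all configurations $(\sigma',f',e')$ in which $\sigma'$ is a successor of $\sigma$ and $f'\supset f$. Let ${\cal C}$ be the least set which contains $(\sigma,f,e)$ whenever
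\begin{quote}
there is $k$, with assigned move $(w,l,E)$, such that for every $z\in Z$ there is $P\subset D(\sigma,f)\cap V_{\kappa_w}$ with $e\cat(k,w,z,P)\in j_E(P_l)$.
\end{quote}
Define $D^{<\rho}(\sigma,f)$ in the same way as $D(\sigma,f)$, using only the members of ${\cal C}$ of rank less than $\rho$. The clause for a negative configuration refers only to negative configurations, of which there are fewer than $\eta$. So their ranks are less than $\eta$.

Put $f_{-1}=f_0=\emptyset$, $P_{-1}=D(\sigma_{-1},\emptyset)\cap V_{\kappa_{-1}}$, and $e_0=(h_{\sigma_0},\emptyset,P_{-1})$.

\medskip
{\em Case 1.} $(\sigma_0,f_0,e_0)\notin{\cal C}$.

By recursion on $s\in{}^n\omega$ we choose a run along $s$ and configurations $(\sigma_i,f_i,e_i)$ of $M_i$, for $i\le n$, which are not in ${\cal C}$ there. Given $k$, work in $M_n$. Let $(w_n,l,E_n)$ be the assigned move, and choose $z$ witnessing that the clause for ${\cal C}$ fails at $k$. Put
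$$\tau(s\cat k)=z,\qquad P_n=D(\sigma_n,f_n)\cap V_{\kappa_n},\qquad e_{n+1}=e_n\cat(k,w_n,z,P_n).$$
Then $e_{n+1}\notin j_n(P_l)$. But $e_{n+1}$ is in $M_{n+1}$ and has rank below $j_n(\kappa_l)$, and $P_l=D(\sigma_l,f_l)\cap V_{\kappa_l}$ in $M_l$. So in $M_{n+1}$ there is a configuration $(\sigma_{n+1},f_{n+1},e_{n+1})\notin{\cal C}$ such that $\sigma_{n+1}$ is a successor of $j_n(\sigma_l)$ and $f_{n+1}\supset j_n(f_l)$. This completes the step.

Let $x\in A$. By $(\ddagger)$ the run along $x$ has a wellfounded branch with positive states. The images of the $f_i$ along it form a branch through the image of $W$ with the colours prescribed by $\tau$. So $\tau$ is as desired.

\medskip
{\em Case 2.} Otherwise.

We build a branch $(x,F)$ of $W$ and configurations $(\sigma_n,f_n,e_n)$ which in $M_n$ belong to ${\cal C}$, say with rank $\rho_n$. The colours in $e_n$ will be those of $F\res n$. If $\sigma_n$ is positive, $f_n$ will be the image of $F\res n$ in $M_n$. Let $\rho_{-1}$ exceed all ranks in ${\cal C}$.

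At stage $n$ put $F(n)=(\sigma_n,\rho_n)$ if $\sigma_n$ is negative, and $F(n)=(\sigma_n,0)$ otherwise. Let $k=x(n)$, with move $(w_n,l,E_n)$, witness that the configuration enters ${\cal C}$ at stage $\rho_n$. For $z=c(x\res(n+1),F\res(n+1))$ we get in $M_n$ some $P_n\subset D^{<\rho_n}(\sigma_n,f_n)\cap V_{\kappa_n}$ such that
$$e_{n+1}=e_n\cat(k,w_n,z,P_n)\in j_n(P_l).$$
Continue the run by any $\sigma_{n+1}$, and let $f_{n+1}$ be as prescribed. Then $(\sigma_{n+1},f_{n+1},e_{n+1})$ is a configuration of $M_{n+1}$, and $f_{n+1}\supset j_n(f_l)$. Since $P_l\subset D^{<\rho_l}(\sigma_l,f_l)$ in $M_l$, this configuration is in ${\cal C}$ with rank $\rho_{n+1}<j_n(\rho_l)$. In particular the construction stays in $W$.

The ordinals $\rho_n$ show that every cofinal branch of this run is illfounded. This contradicts $(\ddagger)$.
\done{Theorem \ref{ub}}

\section{The main results.}

The first proof uses Schlutzenberg's method \cite[\S 6]{thesis} of testing a tower by comparing a countable hull with its ultrapower. Theorem \ref{short} makes this test coanalytic, through the following standard fact (the easy half of the Spector--Gandy theorem).

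\begin{lemma}\label{criterion}
If $\varphi$ is a $\Sigma_1$ formula and $z$ is a real, then the set of all $x$ with $L_{\omega_1^{x\oplus z}}[x\oplus z]\models\varphi(x,z)$ is $\Pi^1_1(z)$.
\end{lemma}

\pf\ of Theorem \ref{thm1}. Suppose not. Let $(T,(\mu_s))$ be $<_K$-least such that $(\mu_s)$ witnesses that $A=p[T]$ is homogeneously Souslin, $T_s\in\mu_s$ for all $s$, and $A$ is not coanalytic. Let $\theta=\chi^{+++}$ for a large strong limit cardinal $\chi$, so that this pair is definable in $K|\theta$. Let $\pi\colon M\to K|\theta$ be elementary, with $M$ transitive and pointwise definable. Let $\bar T$ and $\bar\mu_s$ be the preimages of $T$ and $\mu_s$, and let the real $z$ code $M$.

For $x\in{}^\omega\omega$ let $N_x$ be the direct limit of the models $\Ult(M,\bar\mu_{x\res n})$, with canonical embedding $j_x\colon M\to N_x$. It has the same reals as $M$, and it has a code which is uniformly arithmetical in $x\oplus z$. The classes of the identity functions show that $x\in p[j_x(\bar T)]$. We claim that $x\in A$ if and only if
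\begin{quote}
$L_{\omega_1^{x\oplus z}}[x\oplus z]$ contains an iteration tree ${\cal T}$ on $M$, with transitive models and no drop on its main branch, and an elementary embedding of $N_x$ into the last model of ${\cal T}$.
\end{quote}
By Lemma \ref{criterion} this makes $A$ coanalytic, a contradiction.

Let $x\in A$. By countable completeness there is $f$ with $f\res n\in\pi(Y)$ for all $n$ and all $Y\in\bar\mu_{x\res n}$. The maps $[g]\mapsto\pi(g)(f\res n)$ embed $N_x$ elementarily into $K|\theta$. So $N_x$ is wellfounded, iterable and modest, and its transitive collapse is in $L_{\omega_1^{x\oplus z}}[x\oplus z]$. Theorem \ref{short} provides the tree and the embedding.

Conversely, let ${\cal T}$ and an embedding $\sigma$ be given. As $M$ is pointwise definable, $\sigma\circ j_x$ is the iteration map $i$ of ${\cal T}$, and so $x\in p[i(\bar T)]$. Copy ${\cal T}$ to $K|\theta$ using $\pi$. By Lemma \ref{trees} (a) the copy follows the iteration strategy of $K|\theta$, so its models are wellfounded. If $i^*$ is its iteration map, then $x\in p[i^*(T)]$. Since $i^*(x)=x$, absoluteness and elementarity give $x\in p[T]=A$.
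\done{Theorem \ref{thm1}}

\pf\ of Theorem \ref{thm2}. Let $A$ be analytic, and let $W$ be given by Theorem \ref{analytic}. It is a $V_{\kappa+2}$-partition tree for $A$. Take $j\colon V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$ and $V_{\lambda+2}\subset M$. Then $H_{(2^\lambda)^+}$ is the same in $M$ and in $V$, so $W\in V^M_{j(\kappa)}$. Now apply Lemma \ref{derive}.
\done{Theorem \ref{thm2}}

\pf\ of Theorem \ref{thm3}. Let $A$ be $\delta^+$-universally Baire. There are arbitrarily large $\kappa<\delta$ which are $\alpha$-strong for all $\alpha<\delta$. For such $\kappa$, Theorem \ref{ub} gives a $V_{\kappa+2}$-partition tree $W\in V_\delta$ for $A$. Lemma \ref{derive} then applies to any sufficiently strong embedding with critical point $\kappa$.
\done{Theorem \ref{thm3}}

\pf\ of Corollary \ref{cor}. Apply Theorem \ref{thm3} inside ${\sf M}_n$, and use Lemma \ref{facts} (5).
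\done{Corollary \ref{cor}}

\end{document}
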